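\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NG}{\mathbb{NG}}
\newcommand{\GS}{\mathbb{GS}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Nuclear embedding theorems without amalgamation]{The nuclear embedding
theorems for operator spaces and operator systems without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lupini, the separable nuclear operator spaces coincide, up to
complete isometry, with the ranges of completely contractive projections on the
Gurarij operator space $\NG$. We give a short proof that takes place inside
$\NG$ and uses only its defining property and the Arveson--Wittstock extension
theorem. It requires no amalgamation, and neither the uniqueness nor the
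universality of $\NG$. The same argument proves the corresponding theorem for
the Gurarij operator system $\GS$.
\end{abstract}

\maketitle

\section{Introduction}

Among separable C*-algebras, nuclearity can be detected inside a single
algebra. Kirchberg showed that it is equivalent to being isomorphic to a
subalgebra of the Cuntz algebra $\mathcal{O}_2$ onto which there is a
contractive projection \cite[Theorem 6.3.12]{Ro}. Lupini \cite{Lu15} proved
that for operator spaces the role of $\mathcal{O}_2$ is played by Oikhberg's
\emph{Gurarij operator space} $\NG$, and for operator systems by the
\emph{Gurarij operator system} $\GS$. Oikhberg had previously obtained
complemented embeddings for separable $\mathcal{OL}_{\infty,1+}$ spaces
\cite[Theorem 1.1]{Oi}. The commutative model for these results is
Wojtaszczyk's theorem that separable Lindenstrauss spaces are isometric to
$1$-complemented subspaces of the Gurarij Banach space \cite{Wo}.

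The purpose of this note is to give a simpler proof of Lupini's two theorems;
see Theorems \ref{Theorem:sp} and \ref{Theorem:sy}. The argument in \cite{Lu15}
is modeled on Dolinka's description of retracts of Fra\"{\i}ss\'{e} limits
\cite{Do}, which was extended by Kubi\'{s} \cite{Ku}. Given a nuclear space
$X$, one builds a new space around $X$ by iterating approximate pushouts of
$M_q$-spaces, with $q$ tending to infinity. One keeps track of countably many
extension problems along the way, and finally identifies the limit with $\NG$
through the characterization and uniqueness theorems of \cite{Lu16}. The result
was later derived within a general theory of Fra\"{\i}ss\'{e} limits in
\cite[Theorem 7.2]{Lu18}. The proofs of Wojtaszczyk's theorem in \cite{GK11}
and \cite{CGK} also construct a copy of the Gurarij space adapted to $X$.

Here we keep $\NG$ fixed and construct only maps. Suppose that
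$\varphi\colon X\to\NG$ and $\pi\colon\NG\to X$ are complete contractions, that
$\varphi$ has range in a finite-dimensional subspace $E$, and that $\pi\varphi$
approximates the identity. Nuclearity provides a much better approximation
$\beta\alpha$ of the identity, which factors through a matrix algebra $M_k$.
Embed $E$ in $E\oplus_\infty M_k$ as the graph of $\alpha\pi$, and use the
defining property of $\NG$ to place this sum in $\NG$ while hardly moving $E$.
The maps
\[
x\mapsto(\varphi x,\alpha x)\qquad\text{and}\qquad(e,a)\mapsto\beta a
\]
are then close to $\varphi$ and $\pi$, and their composition is $\beta\alpha$.
The second one extends to $\NG$ because it factors through $M_k$. Repeating
this step gives in the limit a pair with $\pi\varphi=\id_X$, and this identity
forces $\varphi$ to be a complete isometry.

The ingredients have precedents. Embedding a space as a graph in an
$\infty$-sum, so that a given contraction becomes a coordinate projection, is a
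familiar device. It is used to produce left-universal operators in
\cite[Example 1.2]{GK20}, where it is credited to Wojtaszczyk. Kubi\'{s} and
Solecki \cite{KS} obtained isometric embeddings into the Gurarij Banach space
by successive corrections, directly from its extension property. The passage to
the limit is an approximate intertwining in the style of Elliott. The converse
implication amounts to the known fact that $\NG$ and $\GS$ are nuclear. We prove
this too, by adapting the standard embedding of a separable $1$-exact space
into a nuclear one; compare \cite{KW} and the proof of
\cite[Theorem 4.7]{EOR}.

Section \ref{Section:spaces} treats operator spaces. After the definitions in
Subsection \ref{Sub:background}, we prove the correction step in Subsection
\ref{Sub:correction}, the nuclearity of $\NG$ in Subsection \ref{Sub:nuclear},
and the embedding theorem in Subsection \ref{Sub:embedding}. Section
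\ref{Section:systems} treats operator systems.

\section{The operator space case}\label{Section:spaces}

\subsection{Background on operator spaces}\label{Sub:background}

All maps are linear and all operator spaces are complete. The inverse of an
injective map is understood to be defined on its range. The only theorem quoted
in the proofs of this section is the \emph{Arveson--Wittstock extension
theorem} \cite[Theorem 8.2]{Pa}: if $Y\subset Z$ are operator spaces, then
every complete contraction $Y\to B(H)$ extends to a complete contraction
$Z\to B(H)$. In particular this holds for maps into $M_k$.

An operator space $X$ is \emph{nuclear} if, given a finite set $A\subset X$ and
$\varepsilon>0$, one can find $k$ and complete contractions
$\alpha\colon X\to M_k$ and $\beta\colon M_k\to X$ with
$\|\beta\alpha x-x\|<\varepsilon$ for $x\in A$. It is \emph{$1$-exact} if,
given a finite-dimensional subspace $E\subset X$ and $\delta>0$, one can find
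$k$ and an injective complete contraction $\theta_0\colon E\to M_k$ with
$\|\theta_0^{-1}\|_{cb}\le1+\delta$. Extending $\theta_0$ and
$(1+\delta)^{-1}\theta_0^{-1}$ gives the following.

\begin{itemize}
\item[(E)] If $E\subset B(H)$ is finite-dimensional and $1$-exact and
$\delta>0$, then there are $k$ and complete contractions
$\theta\colon B(H)\to M_k$ and $\sigma\colon M_k\to B(H)$ such that
$\|\sigma\theta e-e\|\le\delta\|e\|$ for $e\in E$.
\end{itemize}

In an $\infty$-sum of operator spaces, the norm of a matrix is the supremum of
the norms of its coordinates. If $E$ is finite-dimensional and $1$-exact, then
so is $E\oplus_\infty M_l$, as witnessed by the maps $\theta_0\oplus\id$ into
$M_k\oplus_\infty M_l\subset M_{k+l}$.

The Gurarij operator space $\NG$ is separable, $1$-exact, and has the following
defining property.

\begin{itemize}
\item[(G)] If $E\subset\NG$ is a finite-dimensional subspace, $j\colon E\to F$
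is a complete isometry into a finite-dimensional $1$-exact operator space, and
$\varepsilon>0$, then there is a complete isometry $u\colon F\to\NG$ such that
$\|uje-e\|\le\varepsilon\|e\|$ for $e\in E$.
\end{itemize}

This is the formulation in \cite[Section 1]{Lu15}, with $E$ identified with its
image in $\NG$. Oikhberg's original formulation would serve equally well; see
Remark \ref{Remark:Oikhberg}.

\subsection{Correcting a factorization}\label{Sub:correction}

We first show that an almost commuting triangle $X\to\NG\to M_k$ is close to a
commuting one.

\begin{lemma}\label{Lemma:correction}
Let $X$ be an operator space, and let $\varphi\colon X\to\NG$,
$\theta\colon\NG\to M_k$, and $\alpha\colon X\to M_k$ be complete contractions,
with $\varphi$ of finite rank. Let $A\subset\NG$ be finite and $\varepsilon>0$.
Then there are complete contractions $\varphi'\colon X\to\NG$ and
$\theta'\colon\NG\to M_k$, with $\varphi'$ of finite rank, such that
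\begin{itemize}
\item[(a)] $\theta'\varphi'=\alpha$;
\item[(b)] $\|\theta'z-\theta z\|\le\varepsilon\|z\|$ for $z\in A$;
\item[(c)] $\|\varphi'x-\varphi x\|\le\|\alpha x-\theta\varphi x\|
+\varepsilon\|x\|$ for $x\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E\subset\NG$ be a finite-dimensional subspace containing $A$ and
$\varphi(X)$. Since $\theta$ is completely contractive, the map
\[
j\colon E\to F:=E\oplus_\infty M_k,\qquad je=(e,\theta e),
\]
is a complete isometry. Take $u\colon F\to\NG$ as in (G) and put
\[
\varphi'x=u(\varphi x,\alpha x).
\]
Extend the complete contraction $u(e,a)\mapsto a$ from $u(F)$ to a complete
contraction $\theta'\colon\NG\to M_k$. Then (a) holds. For $z\in A$ we have
$\theta'z-\theta z=\theta'(z-ujz)$, which gives (b). Finally, (c) follows from
\[
\varphi'x-\varphi x=u(0,\alpha x-\theta\varphi x)+(uj\varphi x-\varphi x).
\qedhere
\]
\end{proof}

\subsection{Nuclearity of \texorpdfstring{$\NG$}{NG}}\label{Sub:nuclear}

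The next lemma is needed only to see that complemented subspaces of $\NG$ are
nuclear. It plays no part in the construction of the embedding.

\begin{lemma}\label{Lemma:nuclear}
The space $\NG$ is nuclear.
\end{lemma}

\begin{proof}
Represent $\NG\subset B(H)$, and fix a finite-dimensional subspace
$E\subset\NG$ and $\varepsilon>0$. For $n\ge1$ let
$\theta_n\colon B(H)\to M_{k_n}$ and $\sigma_n\colon M_{k_n}\to B(H)$ be given
by (E) with $\delta=2^{-n}\varepsilon$. Let $W$ be the $\infty$-sum of the
spaces $M_{k_n}$. Since $\sigma_n\theta_ne\to e$ for $e\in E$, the map
$j\colon E\to W$, $je=(\theta_ne)_n$, is a complete isometry.

Put $\gamma_n=\theta_{n+1}\sigma_n$, and define complete contractions
$s\colon M_{k_1}\to W$ and $P_m\colon W\to W$ by
\begin{align*}
sa&=(a,\gamma_1a,\gamma_2\gamma_1a,\dots),\\
P_m(a_1,a_2,\dots)&=(a_1,\dots,a_m,\gamma_ma_m,\gamma_{m+1}\gamma_ma_m,\dots).
\end{align*}
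Clearly $P_ms=s$. For $e\in E$ we have
$\|\gamma_n\theta_ne-\theta_{n+1}e\|\le2^{-n}\varepsilon\|e\|$, and adding up
these errors over $n\ge m$ gives
\begin{equation}\label{Equation:tail}
\|P_mje-je\|\le2^{1-m}\varepsilon\|e\|.
\end{equation}
Thus $P_m\to\id$ pointwise on $F:=j(E)+s(M_{k_1})$. As $F$ is
finite-dimensional, $\delta_m:=\|(P_m-\id)|_F\|_{cb}\to0$. Let
$Q_m\colon F\to M_{k_1+\dots+k_m}$ be the complete contraction that places the
first $m$ coordinates on the block diagonal. At every matrix level,
\[
\|Q_my\|=\|P_my\|\ge(1-\delta_m)\|y\|.
\]
Hence $F$ is $1$-exact.

Apply (G) to $j\colon E\to F$ to obtain $u\colon F\to\NG$. For $e\in E$ we have
$s\theta_1e=P_1je$, so by \eqref{Equation:tail}
\[
\|us\theta_1e-e\|\le\|P_1je-je\|+\|uje-e\|\le2\varepsilon\|e\|.
\]
The complete contractions $\theta_1|_{\NG}\colon\NG\to M_{k_1}$ and
$us\colon M_{k_1}\to\NG$ therefore witness nuclearity.
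\end{proof}

\subsection{The embedding theorem for \texorpdfstring{$\NG$}{NG}}
\label{Sub:embedding}

The embedding and the projection are obtained together, by iterating Lemma
\ref{Lemma:correction}.

\begin{theorem}[Lupini]\label{Theorem:sp}
For a separable operator space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is nuclear;
\item[(ii)] there is a complete isometry $\varphi\colon X\to\NG$ such that
$\varphi(X)$ is the range of a completely contractive projection on $\NG$.
\end{itemize}
\end{theorem}

\begin{proof}
If (ii) holds, then $\id_X$ factors through $\NG$ by complete contractions.
Composing these with the approximations from Lemma \ref{Lemma:nuclear} shows
that $X$ is nuclear.

Assume (i). Let $(x_i)_{i\ge1}$ and $(z_i)_{i\ge1}$ be dense sequences in the
unit balls of $X$ and $\NG$. We construct, for $n\ge0$, complete contractions
$\varphi_n\colon X\to\NG$ and $\pi_n\colon\NG\to X$, with $\varphi_n$ of finite
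rank, such that
\begin{equation}\label{Equation:induction}
\|\pi_n\varphi_nx_i-x_i\|<2^{-n}\qquad(1\le i\le n).
\end{equation}
Start with $\varphi_0=0$ and $\pi_0=0$. Given $\varphi_n$ and $\pi_n$, use
nuclearity to choose complete contractions $\alpha\colon X\to M_k$ and
$\beta\colon M_k\to X$ with
\[
\|\beta\alpha y-y\|<2^{-n-1}\quad\text{for }
y\in\{x_1,\dots,x_{n+1},\pi_nz_1,\dots,\pi_nz_n\}.
\]
Apply Lemma \ref{Lemma:correction} to $\varphi_n$, $\theta=\alpha\pi_n$, and
$\alpha$, with $A=\{z_1,\dots,z_n\}$ and $\varepsilon=2^{-n}$. Put
\[
\varphi_{n+1}=\varphi',\qquad\pi_{n+1}=\beta\theta'.
\]
By (a) we have $\pi_{n+1}\varphi_{n+1}=\beta\alpha$, so
\eqref{Equation:induction} holds for $n+1$. This completes the construction.

For $i\le n$, conditions (c) and (b) give
\begin{align*}
\|\varphi_{n+1}x_i-\varphi_nx_i\|
&\le\|\alpha(x_i-\pi_n\varphi_nx_i)\|+2^{-n}\le2^{1-n},\\
\|\pi_{n+1}z_i-\pi_nz_i\|
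&\le\|\beta(\theta'z_i-\theta z_i)\|+\|\beta\alpha\pi_nz_i-\pi_nz_i\|
\le2^{1-n}.
\end{align*}
Since all the maps are completely contractive, it follows by density that
$(\varphi_n)$ and $(\pi_n)$ converge pointwise to complete contractions
$\varphi\colon X\to\NG$ and $\pi\colon\NG\to X$, and that
$\pi_n\varphi_n\to\pi\varphi$ pointwise. By \eqref{Equation:induction},
$\pi\varphi=\id_X$. Hence $\varphi$ is a complete isometry, and $\varphi\pi$ is
a completely contractive projection onto $\varphi(X)$.
\end{proof}

\begin{remark}\label{Remark:Oikhberg}
Oikhberg's definition \cite{Oi} asks in (G) for an injective map $u$ with
$uje=e$ for $e\in E$ and $\|u\|_{cb}\|u^{-1}\|_{cb}\le1+\varepsilon$. The two
definitions are equivalent \cite{Lu16}, but our proof does not depend on this.
Indeed, we may take $E\neq0$, so that both norms are at least $1$. Dividing $u$
by $\|u\|_{cb}$ gives a complete contraction $u$ with
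$\|u^{-1}\|_{cb}\le1+\varepsilon$ and $\|uje-e\|\le\varepsilon\|e\|$. This
suffices for Lemma \ref{Lemma:nuclear}. In Lemma \ref{Lemma:correction}, let
$\theta'$ extend $u(e,a)\mapsto(1+\varepsilon)^{-1}a$. Then (c) is unchanged,
(b) holds with $2\varepsilon$, and (a) becomes
$\theta'\varphi'=(1+\varepsilon)^{-1}\alpha$. In the proof of Theorem
\ref{Theorem:sp}, choose $\varepsilon\le2^{-n-1}$ so small that the strict
inequalities \eqref{Equation:induction} for $n+1$ still hold.
\end{remark}

\section{The operator system case}\label{Section:systems}

\subsection{Background on operator systems}

We abbreviate ``unital completely positive'' to \emph{ucp}. For maps between
operator systems, ucp is the same as unital and completely contractive, and the
(unital) complete order embeddings are the unital complete isometries
\cite[Chapter 3]{Pa}. As in \cite{Lu15}, nuclearity and $1$-exactness of
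operator systems are defined as in Subsection \ref{Sub:background}, using
subsystems and ucp maps. The Gurarij operator system $\GS$, introduced in
\cite{Lu14}, is the separable $1$-exact operator system that satisfies (G) with
$E$ a subsystem, $F$ an operator system, and $j$ and $u$ unital.

\emph{Arveson's extension theorem} \cite[Theorem 7.5]{Pa} says that a ucp map
into $B(H)$ extends from a subsystem to a ucp map on the whole system. We also
need (E) with $\theta$ and $\sigma$ ucp. This is well known, and we recall how
it follows from the factorization theorem \cite[Theorem 8.4]{Pa}. By that
theorem, a map $M_k\to B(H)$ of completely bounded norm $c>0$ has the form
$a\mapsto cV_1^*\rho(a)V_2$, where $\rho$ is a unital $*$-representation of
$M_k$ and $V_1,V_2$ are isometries.

Let $E\subset B(H)$ be a finite-dimensional $1$-exact operator system. Choose
an injective ucp map $\theta_0\colon E\to M_k$ with
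$c:=\|\theta_0^{-1}\|_{cb}$ close to $1$, and extend it to a ucp map $\theta$
on $B(H)$. Extend $\theta_0^{-1}$ to $M_k$ with the same completely bounded
norm, and factor the extension as above. It is unital, so $cV_1^*V_2=1$ and
\[
(V_1-cV_2)^*(V_1-cV_2)=(c^2-1)1.
\]
The ucp map $\sigma=V_1^*\rho(\cdot)V_1$ therefore satisfies
\[
\|\sigma\theta e-e\|=\|V_1^*\rho(\theta e)(V_1-cV_2)\|
\le(c^2-1)^{1/2}\|e\|\qquad(e\in E),
\]
which is the unital form of (E).

\subsection{The embedding theorem for \texorpdfstring{$\GS$}{GS}}

The constructions in Section \ref{Section:spaces} preserve units, so no new
estimates are required.

\begin{theorem}[Lupini]\label{Theorem:sy}
For a separable operator system $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is nuclear;
\item[(ii)] there is a complete order embedding $\varphi\colon X\to\GS$ such
that $\varphi(X)$ is the range of a ucp projection on $\GS$.
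\end{itemize}
\end{theorem}

\begin{proof}
Read the proofs of Lemmas \ref{Lemma:correction} and \ref{Lemma:nuclear} and
Theorem \ref{Theorem:sp} with $\GS$, subsystems, and ucp maps in place of
$\NG$, subspaces, and complete contractions. We check that each construction
stays in this category.

In Lemma \ref{Lemma:correction}, take for $E$ the subsystem spanned by $A$,
$A^*$, and $\varphi(X)$. Then $F=E\oplus_\infty M_k$ is a $1$-exact operator
system with unit $(1,1)$, and $j$ is unital. Hence $u$ can be chosen unital,
and $\varphi'$ is ucp. The map $u(e,a)\mapsto a$ is ucp on the subsystem
$u(F)$, and Arveson's theorem provides a ucp extension $\theta'$.

In Lemma \ref{Lemma:nuclear}, take $\theta_n$ and $\sigma_n$ from the unital
form of (E). Then $j$, $\gamma_n$, $s$, and $P_m$ are ucp, and
$F=j(E)+s(M_{k_1})$ is a subsystem of $W$. The maps $Q_m$ are ucp, so $F$ is a
$1$-exact operator system. The resulting maps $\theta_1|_{\GS}$ and $us$ are
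ucp. Thus $\GS$ is nuclear, and (ii) implies (i).

In Theorem \ref{Theorem:sp}, condition \eqref{Equation:induction} is vacuous
for $n=0$. We may therefore start with $\varphi_0=\omega(\cdot)1$ and
$\pi_0=\omega'(\cdot)1$, where $\omega$ and $\omega'$ are states on $X$ and
$\GS$. All the maps $\varphi_n$ and $\pi_n$ are then ucp, and so are their
limits $\varphi$ and $\pi$. Since $\pi\varphi=\id_X$, the map $\varphi$ is a
complete order embedding and $\varphi\pi$ is a ucp projection onto its range.
\end{proof}

\end{document}
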